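\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\eps{\varepsilon}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\osc{\operatorname{osc}}
\newcommand\dist{\operatorname{dist}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
  \newtheorem{example}[subsection]{Example}

\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Lipschitz summing maps on Hilbert space]{Lipschitz $2$-summing maps on Hilbert space need not be Lipschitz $1$-summing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear operator on Hilbert space is $2$-summing if and only if it is $1$-summing. We show that this fails for the Lipschitz summing maps of Farmer and Johnson. Between any two infinite-dimensional Banach spaces, the classes of Lipschitz $p$-summing maps, $1 \leq p \leq 2$, are pairwise distinct. For maps from $\ell_2$ to $\ell_2^m$ the ratio of the Lipschitz $1$-summing and $2$-summing norms can be of order $\sqrt m$, which is the largest possible. These results come from a transference theorem, proved by a multiscale argument: the Lipschitz summing norms of a map on an arbitrary finite metric space can be reproduced, up to $1+\eps$, by a map on a subset of Euclidean space.
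\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summing operators on Hilbert space}

This paper decides whether a basic theorem on absolutely summing operators holds for Lipschitz maps. We begin with the linear theorem. All Banach spaces are real.

\begin{definition}[Summing operators] Let $1 \leq p < \infty$. A linear operator $u: E \to W$ between Banach spaces is \emph{$p$-summing} if there is a constant $C$ such that
$$ \sum_i \|u x_i\|^p \leq C^p \sup_{\|\phi\|_{E^*} \leq 1} \sum_i |\phi(x_i)|^p $$
for all finite families $(x_i)$ in $E$. The least such $C$ is denoted $\pi_p(u)$.
\end{definition}

The condition becomes weaker as $p$ increases. On Hilbert space, however, it does not change in the range $1 \leq p \leq 2$.

\begin{theorem}[Coincidence theorem]\label{linear} \cite[Corollary 11.16]{djt} Let $E$ be a Hilbert space, or more generally a space of cotype $2$. Then every $2$-summing operator from $E$ to a Banach space is $1$-summing.
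\end{theorem}

For operators between Hilbert spaces this is part of Pe{\l}czy\'nski's theorem \cite{pel} that the $p$-summing operators are exactly the Hilbert--Schmidt operators. The general form is due to Maurey \cite{maurey}, who also showed that on a space of finite cotype the $p$-summing operators coincide with the $1$-summing ones for all $p$ close enough to $1$.

Farmer and Johnson \cite{fj} extended the definition to metric spaces. We write $\Lip(T)$ for the Lipschitz constant of a map $T$, and $\Lip_1(X)$ for the set of $1$-Lipschitz functions $f: X \to \R$.

\begin{definition}[Lipschitz summing maps] Let $X$ be a metric space, $W$ a normed space and $1 \leq p < \infty$. A map $T: X \to W$ is \emph{Lipschitz $p$-summing} if there is a constant $C$ such that
\begin{equation}\label{def}
 \sum_i a_i \|Tx_i - Tx_i'\|^p \leq C^p \sup_{f \in \Lip_1(X)} \sum_i a_i |f(x_i) - f(x_i')|^p
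\end{equation}
for all finite families of points $x_i, x_i' \in X$ and weights $a_i \geq 0$. The least such $C$ is denoted $\pi_p^L(T)$.
\end{definition}

For linear operators one has $\pi_p^L = \pi_p$ \cite[Theorem 2]{fj}. We will use the following form of Pietsch's domination theorem.

\begin{theorem}[Domination theorem]\label{dom} \cite[Theorem 1]{fj} Fix a base point of $X$. Then $\pi_p^L(T) \leq C$ if and only if there is a regular Borel probability measure $\mu$ on the set of $f \in \Lip_1(X)$ vanishing at the base point (with the topology of pointwise convergence) such that
$$ \|Tx - Tx'\|^p \leq C^p \int |f(x) - f(x')|^p \, d\mu(f) \quad \hbox{for all } x, x' \in X. $$
\end{theorem}

\begin{remark}\label{basic} It follows that $\Lip(T) \leq \pi_q^L(T) \leq \pi_p^L(T)$ for $p \leq q$. It is immediate from \eqref{def} that $\pi_p^L$ is a seminorm, that it is lower semicontinuous under pointwise convergence, and that $\pi_p^L(A \circ T \circ B) \leq \Lip(A) \pi_p^L(T) \Lip(B)$. In particular it does not increase under restriction.
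\end{remark}

\begin{example}[Coordinate maps]\label{coord} Let $T = (T_1,\ldots,T_m): X \to \ell_r^m$, where every $T_j$ is $L$-Lipschitz. For $p \leq r$ we have $\|Tx-Tx'\|_r^p \leq \sum_j |T_jx - T_jx'|^p$, and therefore
\begin{equation}\label{coord-bound}
\pi_p^L(T) \leq L m^{1/p} \quad \hbox{for } 1 \leq p \leq r.
\end{equation}
This is sharp for the identity map from $\ell_\infty^m$ to $\ell_r^m$. If instead $X$ is a Hilbert space, $T$ is linear and $r = 2$, then Theorem \ref{linear} improves the bound to $O(L\sqrt m)$ for all $p$.
\end{example}

\subsection{Failure of the coincidence theorem for Lipschitz maps}

Among the problems at the end of \cite{fj} is that of finding which results on $p$-summing operators have Lipschitz analogues. For coincidence theorems, the closest earlier work we know is on the positive side. Chen and Zheng \cite{cz} proved a Lipschitz version of Maurey's extrapolation theorem: if $1 < p < q$ and every Lipschitz $q$-summing map from a metric space $X$ to $\ell_q$ is Lipschitz $p$-summing, then every Lipschitz $q$-summing map on $X$ is Lipschitz $1$-summing. Ch\'avez-Dom\'{\i}nguez \cite{cd} studied the spaces on which such coincidences hold, by means of Lipschitz $(q,p)$-mixing operators. Both papers obtain positive results for trees. In the negative direction, linear operators give counterexamples only where the linear theory already fails. As far as we know, it had not been decided whether Hilbert space satisfies the Lipschitz analogue of Theorem \ref{linear}.

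We show that it does not, and that no infinite-dimensional Banach space satisfies a coincidence theorem of this kind for any pair of exponents.

\begin{theorem}[No coincidence in infinite dimensions]\label{main} Let $E$ be an infinite-dimensional Banach space and let $1 < q < \infty$. Suppose either that $q \leq 2$ and $W$ is any infinite-dimensional Banach space, or that $W = \ell_q$. Then there is a Lipschitz $q$-summing map $T: E \to W$ which is not Lipschitz $p$-summing for any $1 \leq p < q$.
\end{theorem}

In particular, there is a Lipschitz $2$-summing map from $\ell_2$ to itself which is not Lipschitz $1$-summing. If $E$ or $W$ is finite-dimensional then every Lipschitz map from $E$ to $W$ is Lipschitz $1$-summing (Proposition \ref{upper}). So for $1 \leq p < q \leq 2$ the theorem determines exactly the pairs $(E,W)$ for which the two classes agree.

Theorem \ref{main} is a consequence of a finite-dimensional statement: the trivial bound \eqref{coord-bound} cannot be improved on Euclidean space.

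\begin{definition}[Asymptotic notation] The notation $A \lesssim B$ means that $A \leq CB$ with $C$ absolute. Dependence of $C$ on a parameter is shown by a subscript.
\end{definition}

\begin{theorem}[Extremal maps on Euclidean space]\label{quant} Let $m \geq 1$, $2 \leq r < \infty$ and $0 < \eps \leq 1$. There is an integer $d$ with $\log d \lesssim (m+r)\log(2m/\eps)$, and a map $T: \ell_2^d \to \ell_r^m$ whose coordinates are $(1+\eps)$-Lipschitz, such that
$$ (1+\eps)^{-5} m^{1/p} \leq \pi_p^L(T) \leq (1+\eps) m^{1/p} \quad \hbox{for all } 1 \leq p \leq r. $$
\end{theorem}

For $r=2$ this gives $\pi_1^L(T) \geq (1+\eps)^{-6} \sqrt m \, \pi_2^L(T)$. No map into $\ell_2^m$, on any metric space, has a ratio larger than $\sqrt{\pi m/2}$ (Proposition \ref{upper}). The dependence on the dimension of the target is thus optimal. We do not determine the dependence on the dimension of the domain; see Corollary \ref{dimension}.

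\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{quant}] Put $r = \max(q,2)$. Given $m$, take $T$ from Theorem \ref{quant} with $\eps = 1$. By Dvoretzky's theorem (see \cite[Chapter 19]{djt}) there are linear maps $u: \ell_2^d \to E$ and $v: \ell_r^m \to W$ with
$$ \|x\| \leq \|ux\| \leq 2\|x\|, \qquad \|z\| \leq \|vz\| \leq 2\|z\|; $$
when $q > 2$ we take $v$ to be the inclusion. The functions $T_j \circ u^{-1}$ are $2$-Lipschitz on the range of $u$. Extend them to $2$-Lipschitz functions $G_j$ on $E$ by McShane's theorem, and set $T^{(m)} = v \circ (G_1,\ldots,G_m)$. Since $T = v^{-1} \circ T^{(m)} \circ u$, we obtain from \eqref{coord-bound} and Remark \ref{basic} that
\begin{equation}\label{gap}
\pi_q^L(T^{(m)}) \leq 4 m^{1/q}, \qquad \pi_p^L(T^{(m)}) \geq 2^{-6} m^{1/p} \quad (1 \leq p \leq q).
\end{equation}
After subtracting a constant we may assume $T^{(m)}(0) = 0$.

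Let $\mathcal B$ be the space of Lipschitz $q$-summing maps from $E$ to $W$ vanishing at $0$, with the norm $\pi_q^L$. Convergence in $\mathcal B$ implies pointwise convergence. By lower semicontinuity, $\mathcal B$ is complete, and the convex symmetric sets $\{ \pi_p^L \leq K \}$ are closed in it. If such a set with $p < q$ had an interior point, it would contain a ball about the origin, so that $\pi_p^L \leq C \pi_q^L$ on $\mathcal B$. This contradicts \eqref{gap} for large $m$. By Baire's theorem, these sets do not cover $\mathcal B$ as $p$ ranges over the rationals in $[1,q)$ and $K$ over the positive integers. Any map outside their union has the required property.
\end{proof}

\subsection{A transference theorem}

The map in Theorem \ref{quant} is an imitation of the identity map on $\ell_\infty^m$. In fact any map on a finite metric space can be imitated. The \emph{aspect ratio} of such a space is its diameter divided by its smallest nonzero distance.

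\begin{theorem}[Transference to Euclidean space]\label{transfer} Let $Y$ be a metric space with $n \geq 2$ points and aspect ratio $D$, and let $S: Y \to W$ be a map into a normed space. Let $2 \leq r < \infty$ and $0 < \eps \leq 1$. Then there are an integer $d \leq 2n^4 (6D/\eps)^r$, a compact set $X \subset \ell_2^d$ and a Lipschitz map $T: X \to W$ with the following properties.
\begin{itemize}
\item (Functionals) For every $\phi \in W^*$,
\begin{equation}\label{func}
\Lip(\phi \circ T) \leq (1+\eps) \Lip(\phi \circ S).
\end{equation}
\item (Upper bound) For every $1 \leq p < \infty$,
\begin{equation}\label{up}
\pi_p^L(T) \leq (1+\eps)^2 \pi_p^L(S).
\end{equation}
\item (Lower bound) For every $1 \leq p \leq r$,
\begin{equation}\label{low}
\pi_p^L(T) \geq (1+\eps)^{-1} \pi_p^L(S).
\end{equation}
\end{itemize}
\end{theorem}

The space $Y$ need not embed in Hilbert space with bounded distortion. We get around this by representing its points by connected \emph{sets}, whose mutual distances can be prescribed freely. A Lipschitz function on the union of these sets gives a Lipschitz function on $Y$ if it is nearly constant on each set, but of course it need not be. We therefore take an orthogonal product of $N$ copies of the configuration, at rapidly decreasing scales. Functions that are constant on the sets can be added over all $N$ scales at almost no cost in the Lipschitz constant. Oscillation along the sets, on the other hand, contributes to the gradient, and the contributions of different scales are orthogonal. When $N$ is large, every Lipschitz function is thus nearly constant on the sets at most scales.

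Two ingredients have precedents. Universality is obtained by replacing points with more diffuse objects in the work of Bourgain \cite{bourgain} and of Andoni, Naor and Neiman \cite{ann} on transportation metrics. Selecting a good scale by exhausting a bounded quantity is the standard method of quantitative differentiation, as in \cite{bjlps}. Stolyarov and Tyulenev \cite{st} have recently used martingale orthogonality across scales to limit how well one Lipschitz function can separate many pairs of points in trees and Laakso-type spaces. We use no theorem from these four papers.

\subsection{Example: the grid in $\ell_\infty^m$}

To deduce Theorem \ref{quant} we apply Theorem \ref{transfer} to a grid. The next estimate is an explicit finite version, for one particular operator, of the differentiation argument behind \cite[Theorem 2]{fj}.

\begin{proposition}[Summing norms on a grid]\label{grid} Let $0 < \eps \leq 1$ and $K = \lceil m/\eps \rceil$. Let $Y = \{0,1,\ldots,K^2+K\}^m$ with the $\ell_\infty$ metric, and let $S: Y \to \ell_r^m$ be the inclusion. Then $\pi_p^L(S) \geq (1+4\eps)^{-1} m^{1/p}$ for all $1 \leq p < \infty$.
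\end{proposition}

\begin{proof} Let $y$ be uniformly distributed in $\{0,\ldots,K^2-1\}^m$. We test \eqref{def} on the pairs $(y, y+Ke_j)$, $1 \leq j \leq m$. The left-hand side is
$$ \sum_{j=1}^m \E \|S(y+Ke_j) - Sy\|^p = mK^p. $$

Let $g \in \Lip_1(Y)$, and extend it to a $1$-Lipschitz function on $\ell_\infty^m$. By Rademacher's theorem, $\sum_j |\partial_j g| \leq 1$ almost everywhere. Let $x$ be the sum of $y$ and an independent uniform point of $[0,1]^m$. Then $x$ is uniform in $[0,K^2]^m$ and $\|x-y\|_\infty \leq 1$. Consequently
\begin{align*}
\sum_j \E |g(y+Ke_j) - g(y)| &\leq 2m + \sum_j \int_0^K \E |\partial_j g(x+te_j)| \, dt \\
&\leq 2m + K \cdot K^{-2m} \int_{[0,K^2+K]^m} \sum_j |\partial_j g| \\
&\leq 2m + K (1+1/K)^m \leq (1+4\eps) K.
\end{align*}
Each increment is at most $K$, so $\sum_j \E |g(y+Ke_j) - g(y)|^p \leq (1+4\eps) K^p$. Hence $\pi_p^L(S)^p \geq m/(1+4\eps)$.
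\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}, assuming Theorem \ref{transfer}] Apply Theorem \ref{transfer} to the map $S$ of Proposition \ref{grid}. Here $n \leq (3K^2)^m$, $D \leq 2K^2$ and $K \leq 2m/\eps$, which gives the stated bound on $d$. By \eqref{func} the coordinates of $T$ are $(1+\eps)$-Lipschitz on $X$. Extend each of them to $\ell_2^d$ with the same constant. The upper bound for the extended map is \eqref{coord-bound}. The lower bound already holds on $X$, by \eqref{low}, Proposition \ref{grid} and the inequality $1+4\eps \leq (1+\eps)^4$.
\end{proof}

\subsection{Organisation of the paper}

It remains to prove Theorem \ref{transfer}. In Section \ref{stars} we represent $Y$ by a family of disjoint stars in $\R^n$. In Section \ref{lift} we form the product $X$, define $T$, and prove \eqref{func} and \eqref{up}. Section \ref{oscil} contains the multiscale estimate, which shows that a Lipschitz function on $X$ has small oscillation on the stars at a typical scale. We deduce \eqref{low} from it in Section \ref{conclude}. The Appendix gives the elementary upper bounds quoted above.

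\section{Realising a metric by stars}\label{stars}

Let $Y, S, n, D, r, \eps$ be as in Theorem \ref{transfer}, and let $\rho$ be the metric on $Y$. We may assume that $S$ is not constant. Multiplying $\rho$ and $S$ by the same factor changes none of the quantities in the theorem, so we may also assume that
\begin{equation}\label{norm}
1 \leq \rho(y,z) \leq D \quad \hbox{for all distinct } y,z \in Y.
\end{equation}

Work in the Euclidean space $\R^Y$, with norm $|\cdot|$ and standard basis $(e_y)_{y \in Y}$, and put $c_y = 2D e_y$. For distinct $y,z$ the segment from $c_y$ to $c_z$ has length $2\sqrt2 D$. Remove from it the open middle interval of length $\rho(y,z)$, and let $A_{y,z}$ be the remaining piece that contains $c_y$. The \emph{star} of $y$ and the union of all the stars are
$$ P_y = \bigcup_{z \neq y} A_{y,z}, \qquad P = \bigcup_{y \in Y} P_y. $$

\begin{lemma}[Geometry of the stars]\label{geom} For distinct $y, z \in Y$ we have $\dist(P_y,P_z) = \rho(y,z)$. Each star has diameter at most $3D$, and is the image of a $3nD$-Lipschitz path $\gamma_y: [0,1] \to \R^Y$.
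\end{lemma}

\begin{proof} By construction $\dist(A_{y,z},A_{z,y}) = \rho(y,z)$. Now let $u \in A_{y,y'}$ and $v \in A_{z,z'}$, where $\{y,y'\} \neq \{z,z'\}$. Since $y \neq z$, either $y \notin \{z,z'\}$ or $z \notin \{y,y'\}$; by symmetry assume the former. The $y$-coordinate of $u$ is at least $D$, while that of $v$ vanishes. Thus $|u-v| \geq D \geq \rho(y,z)$, and the first claim follows.

The star $P_y$ consists of $n-1$ segments issuing from $c_y$, each of length at most $\sqrt2 D$. This gives the bound on the diameter. For $\gamma_y$ we travel out and back along each segment in turn, at constant speed.
\end{proof}

For a function $f: P \to \R$ we write $\osc_{P_y} f = \sup_{P_y} f - \inf_{P_y} f$, and
$$ \eta(f) = \max_{y \in Y} \osc_{P_y} f. $$

\begin{lemma}[Descent to $Y$]\label{descent} If $f \in \Lip_1(P)$, then the function $y \mapsto f(c_y)$ is $(1+2\eta(f))$-Lipschitz on $Y$.
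\end{lemma}

\begin{proof} For $y \neq z$ choose $u \in P_y$ and $v \in P_z$ with $|u-v| = \rho(y,z)$. Then
$$ |f(c_y) - f(c_z)| \leq |f(u)-f(v)| + 2\eta(f) \leq \rho(y,z) + 2\eta(f), $$
and $\rho(y,z) \geq 1$ by \eqref{norm}.
\end{proof}

\section{Lifting functions to a lacunary product}\label{lift}

We fix the number of scales to be
\begin{equation}\label{N}
N = \lceil n^3 (6D/\eps)^r \rceil.
\end{equation}
Let $a$ and $b$ be the smallest and the largest nonzero values of $\|Sy - Sz\|$. Choose $0 < \sigma < 1$ so small that the scales $s_k = \sigma^k$ satisfy
\begin{equation}\label{sep}
\sum_{l > k} s_l \leq \eps \min(1/D, a/b) \, s_k \quad \hbox{for all } k.
\end{equation}
Define
$$ X = s_1 P \times s_2 P \times \cdots \times s_N P \subset (\R^Y)^N, $$
with the Euclidean metric. This is a compact subset of $\ell_2^d$, where $d = nN \leq 2n^4(6D/\eps)^r$.

The stars are disjoint. So each $x = (x_1,\ldots,x_N) \in X$ has well-defined \emph{labels} $\lambda_1(x),\ldots,\lambda_N(x) \in Y$, determined by $x_k \in s_k P_{\lambda_k(x)}$. By Lemma \ref{geom},
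\begin{equation}\label{label}
|x - x'| \geq s_k \, \rho(\lambda_k(x),\lambda_k(x')) \quad \hbox{for all } x,x' \in X \hbox{ and } 1 \leq k \leq N.
\end{equation}
In particular the labels are locally constant. Our map is
$$ Tx = \sum_{k=1}^N s_k \, S(\lambda_k(x)). $$

\begin{lemma}[Lifting]\label{lifting} If $g_1,\ldots,g_N \in \Lip_1(Y)$, then $G = \sum_k s_k \, g_k \circ \lambda_k$ is $(1+\eps)$-Lipschitz on $X$.
\end{lemma}

\begin{proof} Let $x,x' \in X$. If all their labels agree then $G(x) = G(x')$. Otherwise let $k$ be the first index at which they differ, and put $\rho_k = \rho(\lambda_k(x),\lambda_k(x')) \geq 1$. By \eqref{norm}, \eqref{sep} and \eqref{label},
$$ |G(x) - G(x')| \leq s_k \rho_k + D \sum_{l>k} s_l \leq (1+\eps) s_k \rho_k \leq (1+\eps)|x-x'|. \qedhere $$
\end{proof}

Taking every $g_k$ to be the same multiple of $\phi \circ S$ gives \eqref{func}. Taking the supremum over unit functionals $\phi$ shows that $T$ is Lipschitz.

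We next prove \eqref{up}. Let $C = \pi_p^L(S)$. By Theorem \ref{dom} there is a random $g \in \Lip_1(Y)$ such that
$$ \|Sy - Sz\|^p \leq C^p \, \E |g(y) - g(z)|^p \quad \hbox{for all } y,z \in Y. $$
Let $\theta_1,\ldots,\theta_N$ be uniform random signs, independent of each other and of $g$, and put $G = \sum_k \theta_k s_k \, g \circ \lambda_k$. By Lemma \ref{lifting}, $G$ is always $(1+\eps)$-Lipschitz.

Let $x,x' \in X$ with $Tx \neq Tx'$. Let $k$ be the first index with $S(\lambda_k(x)) \neq S(\lambda_k(x'))$, and write $y = \lambda_k(x)$ and $z = \lambda_k(x')$. Since $\|Sy - Sz\| \geq a$, we see from \eqref{sep} that
$$ \|Tx - Tx'\| \leq s_k \|Sy - Sz\| + b \sum_{l>k} s_l \leq (1+\eps) s_k \|Sy - Sz\|. $$
On the other hand, Jensen's inequality conditional on $g$ and $\theta_k$ gives
$$ \E |G(x) - G(x')|^p \geq s_k^p \, \E |g(y) - g(z)|^p. $$
Therefore
$$ \|Tx - Tx'\|^p \leq (1+\eps)^p C^p \, \E |G(x) - G(x')|^p $$
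for all $x, x' \in X$. Summing over a weighted family of pairs, and using $G/(1+\eps) \in \Lip_1(X)$, we obtain \eqref{up}.

\section{Eliminating the oscillation}\label{oscil}

We now consider an arbitrary $f \in \Lip_1(X)$, and look at it one scale at a time. For $x \in X$, $1 \leq k \leq N$ and $u \in P$, let $x[k,u] \in X$ be the point obtained from $x$ by replacing $x_k$ with $s_k u$. The \emph{slice} of $f$ through $x$ at scale index $k$ is the function
$$ f_{k,x}(u) = \frac{1}{s_k} f(x[k,u]), \qquad u \in P. $$
It belongs to $\Lip_1(P)$, and it does not depend on the block $x_k$.

Let $y_1,\ldots,y_N \in Y$ and $t_1,\ldots,t_N \in [0,1]$ be independent and uniformly distributed. In this section and the next, $x$ denotes the random point
\begin{equation}\label{random}
x = (s_1 \gamma_{y_1}(t_1), \ldots, s_N \gamma_{y_N}(t_N)) \in X.
\end{equation}
Its distribution does not depend on $f$. The point of the following estimate is that the right-hand side does not depend on $N$.

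\begin{lemma}[Total oscillation over all scales]\label{energy} For every $f \in \Lip_1(X)$,
$$ \sum_{k=1}^N \E \, \eta(f_{k,x})^2 \leq 9 n^3 D^2. $$
\end{lemma}

\begin{proof} Put $\Lambda = 3nD$. Fix $y_1,\ldots,y_N$ for the moment, and let $F(t) = f(x)$, regarded through \eqref{random} as a function of $t \in [0,1]^N$. The $N$ blocks are orthogonal, so Lemma \ref{geom} gives
$$ |F(t) - F(t')| \leq \Lambda \Big( \sum_k s_k^2 |t_k - t_k'|^2 \Big)^{1/2}. $$
By Rademacher's theorem $F$ is differentiable almost everywhere. At an interior point of differentiability, apply the last inequality in the direction $(s_k^{-2} \partial_k F)_{k=1}^N$. This yields
\begin{equation}\label{pyth}
\sum_{k=1}^N s_k^{-2} |\partial_k F|^2 \leq \Lambda^2.
\end{equation}

Now fix $k$ and all the variables $t_l$ with $l \neq k$. As $t_k$ runs through $[0,1]$, the point $\gamma_{y_k}(t_k)$ runs through all of $P_{y_k}$. By the fundamental theorem of calculus and the Cauchy--Schwarz inequality,
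$$ \big( \osc_{P_{y_k}} f_{k,x} \big)^2 \leq s_k^{-2} \int_0^1 |\partial_k F|^2 \, dt_k. $$
Integrate over the other variables, average over $y_1,\ldots,y_N$, and sum in $k$. By \eqref{pyth},
$$ \sum_{k=1}^N \E \big( \osc_{P_{y_k}} f_{k,x} \big)^2 \leq \Lambda^2. $$
Finally, the function $f_{k,x}$ is independent of $y_k$, and so
$$ \E \big( \osc_{P_{y_k}} f_{k,x} \big)^2 = \frac1n \sum_{y \in Y} \E \big( \osc_{P_y} f_{k,x} \big)^2 \geq \frac1n \E \, \eta(f_{k,x})^2. $$
Since $n \Lambda^2 = 9n^3D^2$, the lemma follows.
\end{proof}

From now on let $k$ be uniformly distributed in $\{1,\ldots,N\}$ and independent of $x$.

\begin{corollary}[A typical scale is good]\label{good} For every $f \in \Lip_1(X)$ and $1 \leq p \leq r$,
$$ \E \big( 1 + 2\eta(f_{k,x}) \big)^p \leq (1+\eps)^p. $$
\end{corollary}

\begin{proof} The stars have diameter at most $3D$, so $\eta(f_{k,x}) \leq 3D$. By Lemma \ref{energy} and \eqref{N},
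$$ \E \, \eta(f_{k,x})^r \leq (3D)^{r-2} \cdot \frac{9n^3D^2}{N} = \frac{n^3 (3D)^r}{N} \leq (\eps/2)^r. $$
The inequalities of Minkowski and H\"older finish the proof.
\end{proof}

\section{Conclusion of the argument}\label{conclude}

We can now prove \eqref{low}. Fix $1 \leq p \leq r$.

We first note that the inequality \eqref{def} for $T$ extends from weighted families to measures. Since $X$ is compact, the map $(f,w) \mapsto f(w)$ is jointly continuous on the product of $X$ with the set of functions in Theorem \ref{dom}. Integrating the inequality of that theorem and using Fubini's theorem, we get
\begin{equation}\label{avg}
\int \|Tw - Tw'\|^p \, d\nu(w,w') \leq \pi_p^L(T)^p \sup_{f \in \Lip_1(X)} \int |f(w) - f(w')|^p \, d\nu(w,w')
\end{equation}
for every finite Borel measure $\nu$ on $X \times X$.

Let $z_i, z_i' \in Y$ and $a_i \geq 0$ be a finite weighted family of pairs, and put
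$$ \Theta = \sup_{g \in \Lip_1(Y)} \sum_i a_i |g(z_i) - g(z_i')|^p. $$
We place a copy of this family in $X$ at a random scale and a random location. That is, we define $\nu$ by
$$ \int \Phi \, d\nu = \E \sum_i a_i s_k^{-p} \, \Phi\big( x[k,c_{z_i}], \, x[k,c_{z_i'}] \big) $$
for continuous $\Phi: X \times X \to \R$.

The two points $x[k,c_{z_i}]$ and $x[k,c_{z_i'}]$ have the same labels except at index $k$, where the labels are $z_i$ and $z_i'$. Their images under $T$ therefore differ by $s_k (Sz_i - Sz_i')$, and
\begin{equation}\label{lhs}
\int \|Tw - Tw'\|^p \, d\nu = \sum_i a_i \|Sz_i - Sz_i'\|^p.
\end{equation}
For any $f \in \Lip_1(X)$, Lemma \ref{descent} and Corollary \ref{good} give
\begin{align*}
\int |f(w) - f(w')|^p \, d\nu &= \E \sum_i a_i |f_{k,x}(c_{z_i}) - f_{k,x}(c_{z_i'})|^p \\
&\leq \Theta \, \E \big( 1 + 2\eta(f_{k,x}) \big)^p \leq (1+\eps)^p \, \Theta.
\end{align*}
Combining this with \eqref{avg} and \eqref{lhs}, we find that
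$$ \sum_i a_i \|Sz_i - Sz_i'\|^p \leq (1+\eps)^p \, \pi_p^L(T)^p \, \Theta. $$
The family was arbitrary, so $\pi_p^L(S) \leq (1+\eps) \pi_p^L(T)$, which is \eqref{low}. Theorem \ref{transfer} is proved, and with it Theorems \ref{quant} and \ref{main}.

\appendix

\section{Upper bounds in finite dimensions}

Here we record the simple estimates with which our examples should be compared.

\begin{proposition}[Upper bounds]\label{upper} Let $T: X \to W$ be a Lipschitz map.
\begin{itemize}
\item[(i)] If $W = \ell_2^m$, then $\pi_1^L(T) \leq \sqrt{\pi m/2} \, \Lip(T)$. If $X \subset \ell_2^d$, then $\pi_1^L(T) \leq \sqrt{\pi d/2} \, \Lip(T)$.
\item[(ii)] If $X \subset \ell_2^d$ and $1 \leq p < q < \infty$, then
$$ \pi_p^L(T) \leq 2 (\pi d/2)^{\frac12 (1 - p/q)} \, \pi_q^L(T). $$
\end{itemize}
\end{proposition}

\begin{proof} Let $\theta$ be a uniformly distributed unit vector in $\R^d$. A standard Gaussian vector has expected length at most $\sqrt d$, and its coordinates have expected absolute value $\sqrt{2/\pi}$. Writing it in polar coordinates, we see that
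\begin{equation}\label{sphere}
|v| \leq \sqrt{\pi d/2} \; \E |\langle v, \theta \rangle| \quad \hbox{for all } v \in \R^d.
\end{equation}
Thus the identity map of $\ell_2^d$ has $\pi_1^L \leq \sqrt{\pi d/2}$, and (i) follows from Remark \ref{basic}.

For (ii), let $\mu$ be the measure given by Theorem \ref{dom} for the exponent $q$. Let $\mu'$ be the average of $\mu$ and the law of the function $\langle \cdot - x_0, \theta \rangle$, where $x_0$ is the base point. For $x,x' \in X$ put $I = \int |f(x) - f(x')|^p \, d\mu'(f)$. By \eqref{sphere} we have $|x-x'| \leq \sqrt{\pi d/2} \, (2I)^{1/p}$. Since $|f(x) - f(x')| \leq |x-x'|$,
$$ \|Tx - Tx'\| \leq \pi_q^L(T) \, (2I)^{1/q} |x-x'|^{1-p/q} \leq \pi_q^L(T) \, (\pi d/2)^{\frac12(1-p/q)} (2I)^{1/p}. $$
The claim follows from Theorem \ref{dom}.
\end{proof}

Let $\kappa_{p,q}(d)$ be the supremum of $\pi_p^L(T)/\pi_q^L(T)$ over all nonconstant Lipschitz maps $T$ from $\ell_2^d$ to a Banach space. If only linear maps are allowed, Theorem \ref{linear} shows that this supremum is bounded in $d$ when $p < q \leq 2$.

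\begin{corollary}[Dependence on the dimension of the domain]\label{dimension} For $1 \leq p < q < \infty$ and $d \geq 10$,
$$ \Big( \frac{\log d}{\log\log d} \Big)^{1/p - 1/q} \lesssim_q \kappa_{p,q}(d) \lesssim d^{\frac12(1-p/q)}. $$
\end{corollary}

\begin{proof} The upper bound is Proposition \ref{upper}(ii). The function $\kappa_{p,q}$ is at least $1$, and it is nondecreasing in $d$, as one sees by composing with an orthogonal projection. So the lower bound follows from Theorem \ref{quant} with $\eps = 1$, $r = \max(q,2)$, and $m$ the integer part of a small multiple of $\log d/\log\log d$.
\end{proof}

The gap between these bounds is large, already for $p=1$ and $q=2$. It arises because the number of scales in \eqref{N} is polynomial in the size of $Y$, while the grid in Proposition \ref{grid} has size at least exponential in $m$. We do not know whether $\kappa_{1,2}(d)$ grows like a power of $d$.

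\begin{thebibliography}{99}

\bibitem{ann} A. Andoni, A. Naor, O. Neiman, \emph{Snowflake universality of Wasserstein spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 657--700.

\bibitem{bjlps} S. Bates, W. B. Johnson, J. Lindenstrauss, D. Preiss, G. Schechtman, \emph{Affine approximation of Lipschitz functions and nonlinear quotients}, Geom. Funct. Anal. \textbf{9} (1999), 1092--1127.

\bibitem{bourgain} J. Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. \textbf{56} (1986), 222--230.

\bibitem{cd} J. A. Ch\'avez-Dom\'{\i}nguez, \emph{Lipschitz $(q,p)$-mixing operators}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3101--3115.

\bibitem{cz} D. Chen, B. Zheng, \emph{Remarks on Lipschitz $p$-summing operators}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2891--2898.

\bibitem{djt} J. Diestel, H. Jarchow, A. Tonge, \emph{Absolutely summing operators}, Cambridge Studies in Advanced Mathematics \textbf{43}, Cambridge University Press, 1995.

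\bibitem{fj} J. D. Farmer, W. B. Johnson, \emph{Lipschitz $p$-summing operators}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2989--2995.

\bibitem{maurey} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem{pel} A. Pe{\l}czy\'nski, \emph{A characterization of Hilbert--Schmidt operators}, Studia Math. \textbf{28} (1967), 355--360.

\bibitem{st} D. Stolyarov, A. Tyulenev, \emph{Catching jumps of metric-valued mappings with Lipschitz functions}, preprint (2026), arXiv:2603.03869.

\end{thebibliography}

\end{document}
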